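\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ra}{\rightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
{\LARGE Symplectomorphic Calabi--Yau threefolds\\[2mm] with one node}

\vspace{0.2in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.15in}

{\small\begin{center}{\sc abstract}\end{center}
{\leftskip=30pt \rightskip=30pt
Wilson asked whether Calabi--Yau threefolds that are symplectic deformations
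of each other must belong to one algebraic family. It is shown that the
birational form of this question has a negative answer. There are three
simply connected smooth projective threefolds of Kodaira dimension zero,
symplectomorphic for suitable K\"ahler forms, no two of which can be joined
by a chain of birational maps and smooth projective deformations. Their
minimal models are factorial Calabi--Yau threefolds with a single ordinary
double point, and are themselves symplectomorphic. The case of smooth minimal
models, in which the question was first asked, is not settled.
\par}}

\section*{Introduction}

A K\"ahler form on a Calabi--Yau threefold retains much more algebraic geometry
than the underlying smooth manifold does. Wilson~\cite{wi} proved that two
smooth Calabi--Yau threefolds which are symplectic deformations of each other,
and general in moduli, have the same K\"ahler cone. By an example of Gross
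discussed there, this fails for threefolds that are merely diffeomorphic.
Wilson deduced that a symplectic deformation class contains only finitely many
algebraic families, and raised the possibility that it always contains just
one. For surfaces of general type the corresponding statement is false, by
work of Manetti~\cite{ma} and Catanese~\cite{ca}. I~know of no earlier example
in which a Calabi--Yau threefold, smooth or terminal, escapes determination by
its symplectic structure.

The question has a birational form. Call two smooth projective threefolds
\emph{related} if one can pass from one to the other by finitely many
birational maps and deformations in smooth projective families. Must
symplectomorphic threefolds with Calabi--Yau minimal models be related? This
formulation is insensitive to blowups, so a counterexample has to come from
the minimal models themselves. It also admits the terminal singularities which
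minimal models have in general.

I~will show that the answer is no. Theorem~\ref{main} gives three factorial
Calabi--Yau threefolds, each with one node, which are symplectomorphic and
pairwise non-birational. The blowups of the nodes are symplectomorphic smooth
projective threefolds, and by Theorem~\ref{chain} no two of them are related.
The node is essential to the construction. Wilson's question as he stated it,
for smooth threefolds with trivial canonical bundle, remains open.

The examples are fibre products of two rational elliptic surfaces, a
construction due to Schoen~\cite{sc}. Rigid fibre products with five singular
fibres were studied by Sch\"utt~\cite{schu}, and the symplectic geometry of
fibre products by Smith and Thomas~\cite{st}. To make four singular fibres of
one surface lie over the same points as four singular fibres of the other, one
has to match a cross ratio. In my example this is a cubic equation.
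Symplectically there is no equation to solve, since the two bases can be
identified by a diffeomorphism. The cross ratio can then be carried around a
contractible loop, and such loops permute the roots of the cubic. The three
resulting threefolds are told apart by their behaviour modulo~$17$, where two
singular fibres of just one of them collide. Collisions of this sort were used
by Cynk and van Straten~\cite{cvs} to produce non-liftable threefolds.

The first two sections are preparatory. Section~\ref{sec:moser} fixes
conventions about nodes, and Section~\ref{sec:fam} contains a general
statement on families of fibre products. Section~\ref{sec:surf} describes the
elliptic surfaces and Section~\ref{sec:CY} the threefolds.
Section~\ref{sec:def} extends the conclusion to deformations of arbitrary
smooth models, and Section~\ref{sec:q} comments on the smooth case.

\section{Nodes and symplectic forms}\label{sec:moser}

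A \emph{node} is a singularity analytically isomorphic to
$\{xy=uv\}\subset\C^4$. A \emph{nodal Calabi--Yau threefold} is a projective
threefold~$W$ with at worst nodes, trivial dualizing sheaf and
$H^1(W,\OO_W)=0$. A \emph{K\"ahler form} on~$W$ is a K\"ahler form on its
smooth locus which, near each node, is the restriction of a K\"ahler form on
an open subset of~$\C^4$. A \emph{symplectomorphism} between two such
threefolds is a homeomorphism which is biholomorphic near the nodes and is a
symplectic diffeomorphism of the smooth loci; compare the symplectic conifolds
of~\cite{sty}. The same definition applies to spaces that are complex only
near their nodes.

Write $\wh W$ for the blowup of the nodes of~$W$, a smooth projective
threefold. A K\"ahler form on~$W$ gives one on~$\wh W$: pull it back, and add
a small multiple of a curvature form supported close to the exceptional
quadrics. If $f\colon W\ra W'$ is a symplectomorphism, the correction can be
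supported where $f$ is holomorphic, and transported by~$f$. Hence $f$ lifts to
a symplectomorphism $\wh W\ra\wh W'$ for suitable K\"ahler forms.

\begin{lemma}\label{moser}
Let $M$ be the smooth locus of a compact space which is a six-manifold away
from finitely many nodes. Let $\Omega_s$, $s\in[0,1]$, be a smooth family of
cohomologous symplectic forms on~$M$, independent of~$s$ outside a compact
set. Then there are compactly supported diffeomorphisms~$f_s$ with
$f_s^*\Omega_s=\Omega_0$.
\end{lemma}

\begin{proof}
The link of a node is $S^2\times S^3$, which has no first cohomology, so
$H^2_c(M,\R)\ra H^2(M,\R)$ is injective. Thus
$\partial_s\Omega_s=d\alpha_s$ for a smooth family of one-forms supported in
a fixed compact set. Integrate the vector field~$v_s$ defined by
$\iota_{v_s}\Omega_s=-\alpha_s$, as in Moser's theorem.
\end{proof}

\section{Families of fibre products}\label{sec:fam}

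An \emph{elliptic surface} will mean a smooth, relatively minimal, rational
elliptic surface with a section, all of whose singular fibres are of
type~$I_n$. Let $\pi\colon S\ra\PP^1$ and $\pi'\colon S'\ra\PP^1$ be two of
them. The fibre product $P=S\times_{\PP^1}S'$ is an anticanonical divisor in
$S\times S'$, so its dualizing sheaf is trivial. Its singularities are nodes,
at the points where $\pi$ and~$\pi'$ are both critical.

Let $\Sigma$ be the set of common critical values. Call it \emph{admissible}
if over each of its points the two fibres are either both reducible or both of
type~$I_1$. Write $\Sigma=\Sigma_+\cup\Sigma_1$ accordingly. Over~$\Sigma_+$
the fibre components of~$P$ are smooth surfaces, and every node lies on one of
them. Blowing them up one after another gives a projective small resolution of
these nodes~\cite{sc}. I~call the result a \emph{Schoen model} of $(S,S')$. It
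has trivial dualizing sheaf, and one node over each point of~$\Sigma_1$.

Now take a smooth projective family of elliptic surfaces
$\pi_z\colon S_z\ra\PP^1$, parametrized by a complex manifold~$Z$, in which the
singular fibres stay distinct and keep their types. Fix~$S'$. The next
statement says that, for symplectic purposes, the two bases need only be
identified holomorphically near~$\Sigma$.

\begin{theorem}\label{family}
Let $z\colon[0,1]\ra Z$ be a smooth path and $\varphi_s$ a smooth family of
orientation preserving diffeomorphisms of\/~$\PP^1$. Assume that the
set~$\Sigma$ of common critical values of $\varphi_s\circ\pi_{z(s)}$
and~$\pi'$ is admissible and independent of~$s$, and that $\varphi_s^{-1}$ is
holomorphic on a fixed neighbourhood of\/~$\Sigma$. Then there are mutually
symplectomorphic spaces $(W_s,\Omega_s)$ such that, whenever
$\varphi_s={\rm id}$, the space~$W_s$ is a Schoen model of $(S_{z(s)},S')$ and
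$\Omega_s$ is a K\"ahler form.
\end{theorem}

\begin{proof}
Put $p_s=\varphi_s\circ\pi_{z(s)}$ and
\[
P_s=\{(a,a')\in S_{z(s)}\times S' : p_s(a)=\pi'(a')\}.
\]
This is cut out transversally, except where $a$ and~$a'$ are both critical.
Over a fixed union~$D$ of small discs around the points of~$\Sigma$ it is a
complex hypersurface. By the holomorphic Morse lemma with parameters, there
are coordinates near the critical points over~$\Sigma$, depending smoothly
on~$s$, in which $p_s=xy$ and $\pi'=uv$. So $P_s$ has nodes at these points,
and the family is trivialized near them.

Order the fibre components over~$\Sigma_+$ continuously in~$s$ and blow them
up, to get $b_s\colon W_s\ra P_s$. In the Morse coordinates the blowups do not
depend on~$s$. Ehresmann's theorem identifies the smooth loci of the~$W_s$
with a fixed manifold~$M$, compatibly with the trivializations near the
remaining nodes.

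Fix a K\"ahler form~$\omega'$ on~$S'$. Choose a smooth family of K\"ahler
forms~$\omega_s$ on~$S_{z(s)}$, in the class of a relatively ample line
bundle. I~may assume that $\omega_s$ is independent of~$s$ in the Morse
coordinates, close to the critical points over~$\Sigma$. Indeed, there are
local potentials~$\rho_s$ with $\rho_s(0)=0$ and
$\rho_s\ge c(|x|^2+|y|^2)$ for some $c>0$. Replace $\rho_s$ by its regularized
maximum with $\frac c2(|x|^2+|y|^2)+c'$, for small $c'>0$.

The form $\omega_s+\omega'$ is nondegenerate on the smooth locus of~$P_s$. If
$a$ is critical, the tangent space at $(a,a')$ is
$T_aS_{z(s)}\oplus\ker d\pi'$, a complex subspace; the same holds if $a'$ is
critical. If neither is critical, the tangent space is the orthogonal sum
\[
\ker dp_s\oplus\ker d\pi'\oplus\{(h(\xi),h'(\xi)):\xi\in T\PP^1\},
\]
where $h$ and~$h'$ are the lifts to the symplectic complements of the fibres.
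Since $\varphi_s$ preserves orientation, $h^*\omega_s$ and~$h'^*\omega'$ are
both positive area forms. Their sum is therefore nonzero.

It remains to give area to the exceptional curves. By construction there is a
$b_s$-ample divisor~$G_s$ supported in the fibres over~$\Sigma_+$, with
coefficients independent of~$s$. Choose Hermitian metrics on~$\OO(G_s)$,
smoothly in~$s$, whose curvature forms~$\theta_s$ are positive on each
exceptional curve, and for which the canonical section has norm one outside
the preimage of smaller discs around~$\Sigma_+$. Then $\theta_s$ is a closed
$(1,1)$-form with compact support in the part of the smooth locus lying
over~$D$. There the form $b_s^*(\omega_s+\omega')$ is semipositive, and its
kernel consists exactly of the tangent lines to the exceptional curves. Hence
for small $\varepsilon>0$ the forms
\[
\Omega_s=b_s^*(\omega_s+\omega')+\varepsilon\theta_s
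\]
are all symplectic, and they are K\"ahler when $\varphi_s={\rm id}$. They are
independent of~$s$ near the nodes. Their class on~$M$ is constant, as it is a
fixed combination of~$[\omega']$ and Chern classes of line bundles on
$M\times[0,1]$. Lemma~\ref{moser} finishes the proof.
\end{proof}

\section{Elliptic surfaces with five singular fibres}\label{sec:surf}

All the Weierstrass equations below have the form
$y^2+a_1xy+a_3y=x^3+a_2x^2$, with discriminant
\[
a_3^2\bigl(a_1^3a_3+36a_1a_2a_3-27a_3^2-a_2(a_1^2+4a_2)^2\bigr).
\]
Where $a_3=0$ the cubic is singular at the origin, and the singularity is an
ordinary double point exactly when $a_1^2+4a_2\ne0$.

From now on $S'$ is the elliptic surface
\begin{equation}\label{eq:Sprime}
y^2+(t+2)xy+t(t+1)y=x^3+tx^2,
\end{equation}
one of the six found by Beauville~\cite{be}. Its discriminant is
$t^3(t+1)^2(t-8)$. The other factor will move in the family
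\begin{equation}\label{eq:S}
y^2+(t+\delta)xy+\delta t(t+1)y=x^3+\delta(t+1)x^2,
\qquad \delta=\frac4{z^2-5}.
\end{equation}
Put
\[
Z=\C\setminus\{0,\pm1,\pm2,\pm3,\pm\sqrt5\},\qquad
\psi(z)=\frac{8(z+2)^2}{(z+1)(z^2-5)}.
\]

\begin{proposition}\label{surfaces}
Equation~\eqref{eq:S} defines a smooth projective family of elliptic
surfaces~$S_z$, $z\in Z$. Each has five singular fibres, of types
$I_2,I_3,I_5,I_1,I_1$, over the points $0,-1,\infty,\psi(z),\psi(-z)$
respectively.
\end{proposition}

\begin{proof}
The discriminant is $\delta^4t^2(t+1)^3q(t)$, where
\begin{align*}
q(t)&=(1+\delta)t^2-\delta(11\delta+12)t-\delta(\delta+4)^2\\
&=(1+\delta)\bigl(t-\psi(z)\bigr)\bigl(t-\psi(-z)\bigr).
\end{align*}
One has $q(0)=-\delta(\delta+4)^2$ and $q(-1)=(1-\delta)^3$, and $q$ has
discriminant $\delta(5\delta+4)^3$. So the five points are distinct provided
that
\begin{equation}\label{eq:good}
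\delta\notin\{0,\,1,\,-1,\,-4,\,-4/5\},
\end{equation}
and this holds for $z\in Z$. The values of $a_1^2+4a_2$ at $t=0$ and $t=-1$
are $\delta(\delta+4)$ and $(\delta-1)^2$. The cubic at infinity is
$y^2+xy=x^3$. Hence all singular fibres are multiplicative, and their types
are read off from the discriminant, viewed as a form of degree~$12$. The
Weierstrass models have singularities of constant types $A_1,A_2,A_4$, which
are resolved in the family by repeatedly blowing up the singular locus.
\end{proof}

Three of the singular fibres of~$S_z$ always lie over critical values of~$S'$.
The fibre over~$\psi(z)$ does so when $\psi(z)=8$, that is, when
\begin{equation}\label{eq:cubic}
z^3-9z-9=0.
\end{equation}
This cubic is irreducible over~$\Q$, so its roots $z_1,z_2,z_3$ lie in~$Z$.

\begin{proposition}\label{loops}
Any two roots of~\eqref{eq:cubic} can be joined by a path in~$Z$ whose image
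under~$\psi$ is a contractible loop in $B=\C\setminus\{0,-1\}$.
\end{proposition}

\begin{proof}
The map~$\psi$ has degree three, and
\[
\psi(z)+1=\frac{(z+3)^3}{(z+1)(z^2-5)},\qquad
\psi(z)+\frac{32}5=\frac{8z^2(4z+9)}{5(z+1)(z^2-5)}.
\]
So its branch values are $0$, $-1$ and $-32/5$. The images of the points of
$\PP^1\setminus Z$ are $0,-1,\infty$ and the four points of
\[
C=\{-32/5,\,-9,\,-128/3,\,25/2\}.
\]
Thus over $B\setminus C$ the map~$\psi$ is a connected unramified triple
cover, contained in~$Z$. A loop around $-32/5$ acts on the fibre
$\{z_1,z_2,z_3\}$ by a transposition, so the monodromy group is the full
symmetric group. The kernel of $\pi_1(B\setminus C,8)\ra\pi_1(B,8)$ is a
normal subgroup containing this loop. Its image is a normal subgroup
containing a transposition, and is therefore also the full symmetric group.
\end{proof}

\begin{remark}
What matters is that $\psi$ has a branch value inside~$B$. It comes from
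$z=0$, where the two fibres of type~$I_1$ merge into a cuspidal fibre. The
limit is the surface with fibres $I_2,I_3,I_5,II$ in Herfurtner's
list~\cite{he}.
\end{remark}

\section{Calabi--Yau threefolds with one node}\label{sec:CY}

Let $z$ be a root of~\eqref{eq:cubic}. The fibres of the two surfaces are as
follows.
\[
\begin{array}{c|ccccc}
t&0&-1&\infty&8&\psi(-z)\\ \hline
S_z&I_2&I_3&I_5&I_1&I_1\\
S'&I_3&I_2&I_6&I_1&\text{smooth}
\end{array}
\]
The set $\Sigma=\{0,-1,\infty,8\}$ is admissible, with $\Sigma_1=\{8\}$. So a
Schoen model~$W$ of $(S_z,S')$ has exactly one node.

Let $j\colon U\hookrightarrow\PP^1$ be the complement of the five points. Let
$V$ and~$V'$ be the local systems on~$U$ formed by the first rational
cohomology of the fibres of $S_z$ and~$S'$, and put $\LL=V\otimes V'$.

\begin{proposition}\label{geometry}
The threefold~$W$ has the following properties.
\begin{enumerate}
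\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\item It is a factorial nodal Calabi--Yau threefold, and $W$ and~$\wh W$ are
simply connected.
\item There is a natural isomorphism
$H^3(\wh W,\Q)\cong H^1(\PP^1,j_*\LL)$, and this space has dimension two.
\item The threefold~$\wh W$ is rigid: $H^1(\wh W,T_{\wh W})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The local systems $V$ and~$V'$ are semisimple of rank two and have nontrivial
unipotent local monodromies, so they are irreducible. They are not isomorphic,
since only one of them is ramified at~$\psi(-z)$. They are self-dual, so $\LL$
has no invariants or coinvariants. Write $W_U$ for the part of~$W$ over~$U$.

(i) The zero sections embed $S_z$ and~$S'$ in the smooth locus of~$W$. The
group $\pi_1(W_U)$ is generated by loops in the two factors of a fibre and
loops in the zero section. All of these lie in one of the two surfaces, which
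are simply connected. As $\pi_1(W_U)$ surjects onto $\pi_1(\wh W)$
and~$\pi_1(W)$, both groups are trivial. In particular $H^1(W,\OO_W)=0$.

The two factors of the generic fibre are not isogenous, so its Picard group is
generated by pullbacks from the factors. Hence the class group of~$W$ is
generated by pullbacks from $S_z$ and~$S'$, together with components of
fibres. The fibre through the node is reduced and irreducible. Therefore all
these generators are Cartier.

(ii) First, $H^3(\wh W)$ restricts to zero on each singular fibre. A fibre
over~$\Sigma$ is a finite disjoint union of algebraic tori and points, so its
cohomology has only even weights, whereas $H^3(\wh W)$ is pure of weight
three. The remaining fibre is $N\times E$, with $N$ a nodal cubic and $E$ an
elliptic curve. Its third cohomology $H^2(N)\otimes H^1(E)$ injects into that
of a nearby smooth fibre. The latter has no nonzero monodromy invariant class,
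since as a local system it is $V\oplus V'$.

It follows that $H^3_c(W_U)\ra H^3(\wh W)$ is onto. Its kernel comes from the
second cohomology of the singular fibres, so $H^3(\wh W)$ is the weight three
quotient of~$H^3_c(W_U)$. The Leray spectral sequence gives
\[
H^3_c(W_U)=H^1_c\bigl(U,\Q(-1)^{\oplus2}\oplus\LL\bigr),
\]
whose weight three quotient is $H^1(\PP^1,j_*\LL)$. At each of the five points
the local invariants of~$\LL$ have dimension two. Hence
\[
\chi(\PP^1,j_*\LL)=4(2-5)+5\cdot2=-2,
\]
and the cohomology in degrees zero and two vanishes.

(iii) Let $\wt W\ra W$ be an analytic small resolution, with exceptional
curve~$\Gamma$. It is a Moishezon manifold with trivial canonical bundle, and
$\wh W$ is its blowup along~$\Gamma$. So $b_3(\wt W)=2$, and the Hodge
decomposition gives $H^1(T_{\wt W})=H^1(\Omega^2_{\wt W})=0$. The derived
pushforward of~$T_{\wh W}$ is the kernel of the surjection
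$T_{\wt W}\ra N_\Gamma$. Since $N_\Gamma=\OO(-1)^{\oplus2}$ has no sections,
this kernel has no first cohomology either.
\end{proof}

\begin{theorem}\label{main}
There are Schoen models~$W_i$ of $(S_{z_i},S')$, for $i=1,2,3$, with the
following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\item The threefolds~$W_i$ are symplectomorphic for suitable K\"ahler forms,
and so are the smooth projective threefolds~$\wh W_i$.
\item No two of the~$W_i$ are birational.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Proposition~\ref{loops} gives a smooth path~$z(s)$ in~$Z$ passing through
$z_1,z_2,z_3$ at $s=0,\frac12,1$, and a smooth map $w\colon[0,1]^2\ra B$ with
\[
w(s,1)=\psi(z(s)),\qquad
w(s,r)=8\quad\text{if } r=0 \text{ or } s\in\{0,\tfrac12,1\}.
\]
Let $\beta$ be a bump function on~$\C$, equal to one near the origin. Take its
support so small that the translates by points in the image of~$w$ stay away
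from $0$ and~$-1$. For fixed~$s$, regard
\[
\beta\bigl(t-w(s,r)\bigr)\,\frac{\partial w}{\partial r}(s,r)
\]
as a real vector field on the $t$-plane depending on the time~$r$, and define
$\varphi_s^{-1}$ to be its flow from $r=0$ to $r=1$.

Then $\varphi_s^{-1}$ is the identity near $0,-1,\infty$. On a fixed disc
around~$8$ it is the translation taking $8$ to~$\psi(z(s))$. By
Proposition~\ref{surfaces}, the critical values of $\varphi_s\circ\pi_{z(s)}$
are the four points of~$\Sigma$, with the fibre types in the table, and one
further point. Finally $\varphi_s={\rm id}$ for $s=0,\frac12,1$. So
Theorem~\ref{family} applies, and the assertion about blowups follows as in
Section~\ref{sec:moser}.

(ii) Suppose that $W_a$ and~$W_b$ are birational, with $a\ne b$. They are
defined over~$\overline\Q$, so they are birational over some number field. The
graph of the map gives a morphism of Hodge structures
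$H^3(\wh W_a,\Q)\ra H^3(\wh W_b,\Q)$ which is nonzero on~$H^{3,0}$. Both
spaces have dimension two, so it is an isomorphism.

Pass to \'etale cohomology with coefficients in~$\Q_2$, keeping the notation
for the local systems. The maps in the proof of
Proposition~\ref{geometry}(ii) are of geometric origin. So the two spaces
$H^1(\PP^1,j_*\LL)$, which I~denote by $H_a$ and~$H_b$, are isomorphic as
representations of an open subgroup of the Galois group.

Now
\[
z^3-9z-9\equiv(z-1)(z-6)(z-10)\pmod{17}.
\]
The cubic is irreducible, so its splitting field can be embedded in~$\Q_{17}$
in such a way that $z_a\equiv1$. Then $z_b\equiv6$ or~$10$. Regard
\eqref{eq:Sprime} and~\eqref{eq:S} as equations over~$\Z_{17}$, and let~$\Phi$
be a lift of the geometric Frobenius. Some positive power of~$\Phi$ has the
same eigenvalues on $H_a$ and~$H_b$. I~will show that their absolute values
differ. Two facts are needed. The extension by zero of a tame lisse sheaf on
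the complement of disjoint sections of a smooth relative curve has no
vanishing cycles~\cite[2.1.11]{sga}. Also, for a lisse sheaf of weight two on
a curve over a finite field, the first cohomology of its direct image on the
smooth completion is pure of weight three~\cite[3.2.3]{de}. All local
monodromies below are unipotent, hence tame.

For~$z_b$, the parameter~$\delta$ reduces to $10$ or~$14$. So \eqref{eq:good}
holds in~$\F_{17}$, and the five singular points stay distinct. Hence $H_b$
can be computed on the special fibre, and the eigenvalues of~$\Phi$ on it have
absolute value~$17^{3/2}$.

For~$z_a$, one has $\delta\equiv-1$ and $q(t)\equiv t-8$. The fifth point
therefore specializes to~$\infty$, and there is no other collision. Over
$k=\overline\F_{17}$, the reduction of~$S_{z_a}$ has fibres $I_2,I_3,I_6,I_1$
over $0,-1,\infty,8$, while that of~$S'$ has fibres $I_3,I_2,I_6,I_1$. Let
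$U_k$ be the complement of these four points. There are no vanishing cycles
away from~$\infty$, so there is a $\Phi$-equivariant exact sequence
\begin{equation}\label{eq:seq}
H^1_c(U_k,\LL)\longrightarrow H^1_c(U_{\overline\Q_{17}},\LL)
\longrightarrow (R^1\Psi\, j_!\LL)_\infty,
\end{equation}
where $R\Psi$ denotes nearby cycles. The space~$H_a$ is a quotient of the
middle term. I~claim that on both outer terms, the absolute value of every
eigenvalue of~$\Phi$ is an integral power of~$17$. This gives the required
contradiction.

Consider the left hand term. On~$U_k$, the sheaves $V$ and~$V'$ are semisimple
by \cite[3.4.1]{de}, hence irreducible as before. They are still not
isomorphic. To see this, fix a generator of~$\Z_2(1)$ and let $T$ be the
corresponding monodromy at a fibre of type~$I_n$. Up to a universal sign, the
nonzero values of the quadratic form $\langle v,Tv\rangle$ are $n$ times the
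nonzero squares. An isomorphism $V\cong V'$ multiplies the alternating pairing
by a constant. Comparing the fibres over $0$ and~$8$ would then show that
$2/3$ is a square in~$\Q_2$, which it is not.

So $j_*\LL$ has no cohomology on~$\PP^1_k$ in degrees zero and two. Its Euler
characteristic is now $4(2-4)+4\cdot2=0$, and it has no cohomology at all.
Consequently $H^1_c(U_k,\LL)$ is the sum of the spaces of local invariants at
the four points. Both elliptic curves have multiplicative reduction at these
points, so the eigenvalues on these spaces are of the form~$\pm17^m$ with
$m\in\Z$.

For the right hand term, work over the henselization of~$\PP^1_{\Z_{17}}$ at
the point~$\infty$ of the special fibre. The smooth loci of both Weierstrass
models are semiabelian schemes there. Their closed fibre is the smooth locus
of $y^2+xy=x^3$, a split torus. Its $2$-power torsion lifts, so over the
preimage of~$U$ each of $V,V'$ is an extension of $\Q_2(-1)$ by~$\Q_2$. Hence
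$j_!\LL$ has a filtration whose quotients are of the form $j_!\Q_2(-m)$. Two
rational points of the complement of~$U$ specialize to~$\infty$, so the stalk
of $R\Psi\,j_!\Q_2$ is the complex $\Q_2\ra\Q_2^{\oplus2}$, with trivial
Galois action. The eigenvalues on the right hand term of~\eqref{eq:seq} are
therefore powers of~$17$. This proves the claim.
\end{proof}

\begin{remark}
The fibre product has $6+6+30+1=43$ nodes, of which $42$ are resolved
in~$W_i$. A small resolution of all of them has Euler number~$86$. It follows
that $\wh W_i$ has $h^{1,1}=44$, $h^{2,1}=0$ and $h^{3,0}=1$. Its unique
effective canonical divisor is the exceptional quadric.
\end{remark}

\section{Deformations of smooth models}\label{sec:def}

Although $\wh W_i$ is rigid, other smooth models of~$W_i$ can have many
deformations, and $W_i$ itself can be smoothed. It has to be checked that
smooth models never see this smoothing.

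\begin{theorem}\label{chain}
Let $\mathcal X\ra T$ be a smooth projective family over a connected complex
variety. If one fibre is birational to~$W_i$, then every fibre is. Hence no
two of the symplectomorphic threefolds $\wh W_1,\wh W_2,\wh W_3$ are related.
\end{theorem}

\begin{proof}
I~may assume that $T$ is a smooth curve. Let $X_0$ be a fibre birational to
$W=W_i$. By Proposition~\ref{geometry}(i), $W$ is a minimal model of~$X_0$.
Minimal models are connected by flops~\cite{ko}, so $W$ is obtained from~$X_0$
by a sequence of extremal divisorial contractions, flips and flops. By
Koll\'ar and Mori~\cite[Section 11 and (12.5.1)]{km}, such a sequence extends
to small deformations. So over a disc~$\Delta$ around~$0$ there is a flat
proper family~$\mathcal Y$ with central fibre~$W$, and a fibrewise
bimeromorphic map $\mathcal X|_\Delta\dashrightarrow\mathcal Y$. Near the
node, $\mathcal Y$ has an equation $xy-uv=g(s)$ with $g(0)=0$.

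Suppose that $g$ is not identically zero. Then $Y_s$ is smooth for small
$s\ne0$. As $H^1(W,\OO_W)=0$, a generator of the dualizing sheaf of~$W$
extends to a family of nowhere vanishing three-forms~$\eta_s$. Near the node,
$\eta_s$ is a unit times the residue form. Its integral over the vanishing
sphere is therefore $c\,g(s)(1+o(1))$ with $c\ne0$. By the Picard--Lefschetz
formula, the class of~$\eta_s$ is not invariant under monodromy around~$0$.

On the other hand, over a small punctured disc, a resolution of the graph
gives a map of local systems $H^3(X_s,\C)\ra H^3(Y_s,\C)$. Its image contains
the class of~$\eta_s$, since holomorphic three-forms are bimeromorphic
invariants. Its source has trivial monodromy, since $\mathcal X$ is smooth
over~$\Delta$. This is a contradiction.

So $g=0$. Blowing up the section of nodes gives a smooth deformation
of~$\wh W$, which is trivial near~$0$ by Proposition~\ref{geometry}(iii).
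Thus all fibres close to~$X_0$ are birational to~$W$. There are uncountably
many of them, and the graphs of the birational maps lie in countably many
components of a relative Hilbert scheme. Hence after a finite base change the
generic fibres of $\mathcal X$ and $W\times T$ are birational. For smooth
proper families over a smooth curve in characteristic zero, birationality of
the generic fibres implies that of all corresponding
fibres~\cite[Theorem~1]{kt}. The last assertion now follows from
Theorem~\ref{main}(ii).
\end{proof}

In particular, no two of the~$W_i$ lie in a connected projective family of
threefolds with one node, since blowing up the nodes would give a smooth
family.

\section{Removing the node?}\label{sec:q}

There are two evident ways to get a smooth Calabi--Yau threefold from~$W_i$,
and neither answers Wilson's original question. A small resolution is not
projective, because $W_i$ is factorial. A smoothing is obtained by moving~$z$
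away from~$z_i$, but then the three fibre products are joined inside the
connected parameter space~$Z$.

The following heuristic suggests that the difficulty lies in the method. The
roots of~\eqref{eq:cubic} are exchanged by going around $z=0$, where the node
degenerates to the singularity $x^2+y^3=uv$. In the Milnor fibre of this
singularity, the vanishing sphere of the node meets a second sphere once. So
it cannot take part in a homology relation with the vanishing spheres of nodes
elsewhere, whereas a symplectic small resolution needs such a
relation~\cite{sty}. A smooth example, if there is one, would seem to require
a different way of exchanging two complex structures.

\end{document}
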